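\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem*{IntroThm}{Theorem}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\H}{\mathscr{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Sact}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\negl}{O(k^{-\infty})}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
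\DeclareMathOperator{\re}{Re}

\title[Field Equations from the Causal Action]{The Einstein and Yang-Mills Equations from the Causal Action Principle on K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The causal action is minimized, under the identity constraint, over fermion systems formed of the zero modes of a twisted Dirac operator on a compact complex manifold. No metric, connection or volume measure is prescribed. As the number of particles tends to infinity, the rescaled action is shown to $\Gamma$-converge to a sum of the Calabi and Yang-Mills functionals. If a non-degenerate pair of a K\"ahler metric of constant scalar curvature and a Hermitian Yang-Mills connection exists, then minimizers exist, and every sequence of minimizers converges smoothly to this pair. In dimension four this yields solutions of the Euclidean Einstein-Yang-Mills equations, including the Ricci-flat metrics on projective K3 surfaces. Without the identity constraint, every K\"ahler metric in the given class occurs for systems which satisfy the weak Euler-Lagrange equations to all orders in the regularization length. For products with a Lorentzian space-time, the constraint is equivalent, to all orders, to the condition that a surface layer integral reproduces the Hilbert space scalar product.
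\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A causal fermion system encodes space-time and its fields in a measure~$\rho$ on a set~$\F$ of operators on a Hilbert space. The physical equations are obtained by minimizing the causal action
\[ \Sact(\rho) = \int_\F d\rho(x) \int_\F d\rho(y)\, \L(x,y) \:. \]
Finster and Kleiner~\cite{jet} described the resulting dynamics by weak Euler-Lagrange (EL) equations and conserved surface layer integrals. A central question is whether these structures produce the nonlinear field equations of gravity and gauge theory.

This question has been approached in several ways. The continuum limit analysis of~\cite{cfs}, extended to curved space-times in~\cite{curved}, evaluates the EL equations asymptotically on regularized Dirac seas. In~\cite{krpoun}, one starts from a minimizer which is assumed to be supported on a smooth manifold and to have a short-range Lagrangian, and expands its Ricci tensor. What seems to be missing is a theorem in which minimizers are shown to exist and to converge to a solution of the field equations. We prove such a theorem for the causal Lagrangian in K\"ahler geometry.

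The setting is as follows (for details see Section~\ref{secsetup}). Let~$X$ be a compact complex manifold, $L$ an ample line bundle and~$E$ a holomorphic vector bundle. For a large integer~$k$, the solutions of the massless Dirac equation twisted by~$E \otimes L^k$ form the vector space
\[ \H = H^0(X, E \otimes L^k) \:, \]
which does not depend on any metric. Each scalar product on~$\H$ associates rank-one local correlation operators to the points of~$X$ and the internal directions of~$E$. It also induces a metric and a gauge field. We vary over {\em all} scalar products and {\em all} normalized measures on these operators. The regularization length turns out to be~$k^{-1/2}$. The field equations in question are
\beq \label{field}
R = \text{const} \qquad \text{and} \qquad K^\circ = 0 \:,
\eeq
where~$R$ is the scalar curvature of a K\"ahler metric in~$c_1(L)$, and~$K^\circ$ is the trace-free part of the mean curvature of~$E$. The second equation is the Hermitian Yang-Mills equation. The first is equivalent to the Einstein equations whenever~$c_1(X)$ is a multiple of~$c_1(L)$. We impose the identity constraint of~\cite{continuum, lagrange}, which states that~$\int x\, d\rho(x)$ is a multiple of the identity. Our main result is the following (see Theorem~\ref{thmmain}).

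\begin{IntroThm}
Assume that~\eqref{field} has a solution, that~$X$ has no non-zero holomorphic vector fields and that~$E$ is simple. Then the causal action attains its minimum for all large~$k$. For every sequence of minimizers, the induced metrics and gauge fields converge in~$C^\infty$ to this solution, and the measures on~$X$ converge weakly to the normalized Riemannian volume.
\end{IntroThm}

The hypotheses hold, for example, for every stable bundle on a simply connected projective Calabi-Yau manifold (Section~\ref{secex}). Three further results explain the mechanism.
\begin{itemize}
\item The causal action has a topological lower bound~$\Sact_*$. Without the identity constraint, {\em every} metric and gauge field of the above type occurs for smooth systems which attain this bound and satisfy the weak EL equations up to errors~$\negl$ (Section~\ref{secfree}). Hence no expansion of the weak EL equations in powers of the regularization length can by itself restrict the curvature in this class.
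\item With the identity constraint, $k^2(\Sact/\Sact_*-1)$ $\Gamma$-converges to an explicit sum of the squared $L^2$-norms of~$R - \bar R$ and~$K^\circ$ (Theorem~\ref{thmgamma}). This needs no assumption on vector fields or stability.
\item The systems can be tensored with an arbitrary causal fermion system, for example a Lorentzian Dirac sea. The identity constraint then says that the surface layer integral associated with unitary transformations reproduces the scalar product (Theorem~\ref{thmosi}). Thus the field equations follow from minimality together with this unitarity condition.
\end{itemize}
The underlying reason is that the action sees the density of the two-particle wave functions, which are sections twisted by~$L^{2k}$, whereas the constraint sees the density of the one-particle wave functions. The curvature enters these densities with different weights. They can both be constant only if~\eqref{field} holds.

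The results have the following limitations. As in the continuum limit analysis, the Dirac equation is imposed on the wave functions. Our minimizers are global minimizers in this class, but not among all measures on~$\F$. Under general variations of the wave functions they are critical to all orders in~$1/k$, and we do not claim exact criticality. For this reason there is no conflict with~\cite{krpoun}, where unrestricted minimizers are assumed. In the Lorentzian products, we obtain field equations only for the Riemannian factor.

Our methods come largely from K\"ahler geometry. Constructing formal solutions and then solving a finite-dimensional moment map problem is the strategy of Donaldson~\cite{donaldson}, adapted to bundles by Wang~\cite{wang} and to projective bundles by Seyyedali~\cite{seyyedali}. Garcia-Fernandez and Ross~\cite{ross} obtained~\eqref{field} for limits of another kind of balanced metrics, assuming that these converge. Asymptotic isometry of the multiplication of sections, which is closely related to Theorem~\ref{thmfree}, was studied by Finski~\cite{finski}. Berman~\cite{berman} proposed a different route from fermions to K\"ahler-Einstein metrics through statistical mechanics. Riemannian fermion systems, including K\"ahler examples, appear in~\cite{topology}.

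\section{Causal Fermion Systems of Dirac Zero Modes} \label{secsetup}
This section introduces the variational problem and its lower bound.

\subsection{The Causal Action Principle}
Given a Hilbert space and a spin dimension~$n \geq 1$, let~$\F$ be the set of self-adjoint operators of finite rank and trace one with at most~$n$ positive and at most~$n$ negative eigenvalues. Thus we fix the local trace as in~\cite[Section~2.3]{jet}, but allow for lower rank. For~$\kappa>0$, the Lagrangian is given in terms of the non-trivial eigenvalues~$\lambda_1, \ldots, \lambda_{2n}$ of~$xy$ by
\[ \L(x,y) = \frac{1}{4n} \sum_{i,j=1}^{2n} \big( |\lambda_i| - |\lambda_j| \big)^2 + \kappa \Big( \sum_{i=1}^{2n} |\lambda_i| \Big)^2 . \]
If~$y$ has rank one, at most one eigenvalue is non-zero, and so
\beq \label{rankone}
\L(x,y) = c\, \big(\tr (xy) \big)^2 \qquad \text{with} \qquad c := 1 - \frac{1}{2n} + \kappa \:.
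\eeq

\subsection{Field Configurations and Systems}
Let~$X$ be a compact connected complex manifold of dimension~$d \geq 1$, $L$ an ample line bundle, and~$E$ a holomorphic vector bundle of rank~$r \geq 1$. A {\em field configuration} is a pair~$\h=(h_L,h_E)$ of smooth Hermitian metrics, with Chern curvatures~$\Theta_L$ and~$\Theta_E$, for which~$\omega = \frac{i}{2\pi} \Theta_L$ is a K\"ahler form. We write~$dv = \omega^d/d!$ and~$V = \int_X dv$. The Riemannian scalar curvature is denoted by~$R$ and its average by~$\bar R$. Finally, $K = \frac{i}{2\pi} \Lambda_\omega \Theta_E$ is the mean curvature, with trace-free part~$K^\circ$. The {\em gauge field} is the induced $\mathrm{PU}(r)$-connection. Like~$K^\circ$, it depends only on the conformal class of~$h_E$.

Throughout, $k$ is large, and we mostly omit it from the notation. By Serre vanishing, the kernel of the Dirac operator~$\sqrt{2}(\dbar+\dbar^*)$ on~$\Lambda^{0,\bullet} \otimes E \otimes L^k$ is~$\H = H^0(X, E \otimes L^k)$. For~$m=1,2$, let~$r_m$ be the rank of the symmetric power~$S^mE \subset E^{\otimes m}$, and set
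\[ f_m := \dim H^0(X, S^mE \otimes L^{mk}) = r_m V (mk)^d \big(1 + O(k^{-1}) \big) \:, \qquad f := f_1 \:. \]
A quantity is called {\em negligible} if it is~$\negl$, that is, $O(k^{-N})$ for every~$N$, uniformly in the points involved. For operators, the choice of Schatten norm is irrelevant here. We write~$\|.\|_2$ for the Hilbert-Schmidt norm. Constants~$C$ are independent of~$k$ and may change from line to line.

Let~$Y \to X$ be the bundle of lines in~$E^*$, with points~$y=(z,[\xi])$. Given a scalar product~$H$ on~$\H$, we let
\[ F(y) = |u_y \ra \la u_y| \in \F \:, \qquad \|u_y\|=1 \:, \]
be the projector onto the orthogonal complement of the hyperplane~$\{ s \in \H : \xi(s(z))=0 \}$.

\begin{Def}
A {\bf system} is a pair~$(H,\rho)$ of a scalar product on~$\H$ and a Borel probability measure on~$Y$. Its action~$\Sact(H,\rho)$ is the causal action of~$F_*\rho$. The {\bf identity constraint} is the equation
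\beq \label{IC}
\int_Y F\, d\rho = \frac{1}{f} \:.
\eeq
\end{Def}

Up to rescaling the operators, \eqref{IC} is the constraint~(IC) of~\cite{lagrange}. To recover the fields, let~$\Psi(z) : \H \to (E \otimes L^k)_z$ be the evaluation map. For a given fiber metric we form the kernel~$P(z,w) = \Psi(z) \Psi(w)^*$. We represent~$y$ by a unit vector~$e \in (E \otimes L^k)_z$ orthogonal to the kernel of~$\xi$. Then
\beq \label{uy}
u_y = \frac{\Psi(z)^* e}{\la e, P(z,z) e \ra^{1/2}} \:.
\eeq
There is exactly one fiber metric~$h[H]$ for which~$P(z,z)=1$. If~$r=1$, then~$Y=X$, and~$\la s | F(z) t \ra = h[H](s(z),t(z))$ is the usual definition of the local correlation operator. For~$r>1$, the operator~$\Psi(z)^*\Psi(z)$ is resolved into its internal directions.

\begin{Def}
A sequence of systems~$(H_k,\rho_k)$ {\bf converges} to the field configuration~$\h$ if there are field configurations~$\h_k \to \h$ in~$C^\infty$ such that~$h[H_k]$ is a constant multiple of~$h_{E,k} \otimes h_{L,k}^k$.
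\end{Def}

In this case the trace of the curvature of~$h[H_k]$, multiplied by~$i/(2\pi rk)$, converges smoothly to~$\omega$, and the gauge fields converge smoothly.

\subsection{A Topological Lower Bound}
For a system we introduce the two-particle operator
\[ \Phi = \int_Y F \otimes F\, d\rho \:. \]
By~\eqref{rankone} we have~$\Sact = c \tr \Phi^2$, and the partial trace is~$\tr_2 \Phi = \int F d\rho$. Let~$W$ be the span of the vectors~$u_y \otimes u_y$, $y \in Y$, and~$\Pi$ the projector onto~$W$. The orthogonal complement of~$W$ in~$S^2\H$ is the kernel of the multiplication map~$S^2 \H \to H^0(X, S^2E \otimes L^{2k})$. Hence~$\dim W$ is independent of~$H$ and at most~$f_2$. Since~$\Phi$ has trace one and image in~$W$,
\beq \label{bound}
\Sact \geq \frac{c}{\dim W} \geq \frac{c}{f_2} =: \Sact_* \:.
\eeq
This is the argument behind the Welch bound~\cite{welch}. We call a sequence of systems {\em almost minimizing} if~$\Sact = \Sact_* + \negl$.

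\section{The Euler-Lagrange Equations without the Identity Constraint} \label{secfree}
In this section we fix a convergent sequence~$\h_k \to \h$ of field configurations and construct almost minimizing systems for it. Fiber metrics and curvatures refer to~$\h_k$.

\subsection{The Reference Systems}
Let~$\mu$ be the invariant probability measure on a fiber of~$Y$, and write~$e^m = e^{\otimes m}$. By Schur's lemma, $r_m \int |e^m \ra\la e^m|\, d\mu$ is the identity on~$S^mE$. For each Hermitian endomorphism~$a$ of~$S^mE_z$ there is a unique function~$p_m[a]$ of the form~$e \mapsto \la e^m, b\, e^m\ra$, with~$b$ Hermitian, such that
\[ r_m \int p_m[a]\; |e^m \ra\la e^m|\, d\mu = a \:. \]
Indeed, the linear map~$b \mapsto a$ is injective, because~$\tr(ab) = r_m \int \la e^m, b\, e^m\ra^2 d\mu$. Clearly~$p_m[1]=1$. For an endomorphism~$a$ of~$S^2E$ we set
\[ Ta := r \int p_2[a]\; |e \ra\la e|\, d\mu = \frac{r}{r_2} \tr_2 a \:. \]
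We use the notation~$B^{(1)}=B$ and~$B^{(2)} = B \otimes 1 + 1 \otimes B$, acting on symmetric tensors. Writing the symmetrization as the average of the identity and the flip, one finds for trace-free~$B$ that
\beq \label{algebra}
T1=1\:, \qquad T B^{(2)} = \frac{r+2}{r+1}\, B \:, \qquad \tr \big( B^{(2)} \big)^2 = (r+2) \tr B^2 \:.
\eeq

We use the Bergman kernel expansion in the following form~\cite[Theorems~1.1 and~1.3]{dlm}. Let~$(G,h_G)$ be a Hermitian holomorphic bundle with mean curvature~$K_G$, and let~$(s_i)$ be an $L^2(dv)$-orthonormal basis of~$H^0(X, G \otimes L^k)$. Then, in~$C^\infty$,
\beq \label{bergman}
k^{-d} \sum_i |s_i \ra\la s_i| \sim 1 + \sum_{j \geq 1} k^{-j}\, b_j[h_G] \:, \qquad b_1 = \frac{R}{8\pi} + K_G \:.
\eeq
The~$b_j$ are polynomials in the curvatures and their covariant derivatives. The expansion is uniform if the metrics vary in a $C^\infty$-compact set.

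\begin{Lemma} \label{lemmaweights}
For~$m=1,2$ there are formal series of Hermitian endomorphisms of~$S^mE$,
\beq \label{aformal}
a_m(\varepsilon; \h) = 1 + \frac{\varepsilon}{m} \Big( \frac{R}{8\pi} + K^{(m)} \Big) + O(\varepsilon^2) \:,
\eeq
whose coefficients are smooth differential expressions in~$\h$, with the following property. Let~$a_m$ be an asymptotic sum of~$a_m(1/k; \h_k)$. Define the probability measures and scalar products
\[ d\rho^{(m)} = \frac{1}{Z_m}\, p_m[a_m]\, d\mu\, dv \:, \qquad \la s | t \ra_m = f_m \int_Y \la s, e^m \ra \la e^m, t \ra\, d\rho^{(m)} \]
on~$H^0(X, S^mE \otimes L^{mk})$. Then the corresponding kernels satisfy~$P_m(z,z) = 1 + \negl$ in~$C^\infty$.
\end{Lemma}
\begin{proof}
Let~$G=S^mE$, and let~$a$ be a positive endomorphism of~$G$. For the scalar product~$\int \la s, a t \ra\, dv$, the diagonal of the kernel, divided by~$(mk)^d$, has the expansion
\beq \label{weighted}
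\Big( 1 + \sum_{j \geq 1} (\varepsilon/m)^j\, b_j[h_G\, a] \Big)\, a^{-1} \:, \qquad \varepsilon = 1/k \:.
\eeq
This expression is Hermitian for~$h_G$. Starting from~$a=1$, suppose that it equals~$1 + \varepsilon^j c_j + O(\varepsilon^{j+1})$. Replacing~$a$ by~$a+\varepsilon^j c_j$ removes the term of order~$j$, because the bracket changes only at order~$j+1$. This defines~\eqref{aformal} inductively.

By the definition of~$p_m$, the product~$\la s|t \ra_m$ is a constant multiple of~$\int \la s, a_m t \ra\, dv$. The uniformity of~\eqref{bergman} therefore gives~$P_m(z,z) = \lambda\, (1+\negl)$ with a constant~$\lambda$. Summing the squared norms of an orthonormal basis, we get~$f_m = f_m \int \la e^m, P_m(z,z) e^m \ra\, d\rho^{(m)}$. Hence~$\lambda = 1+\negl$.
\end{proof}

The {\em reference system} combines the first scalar product with the second measure,
\[ (\hat H, \hat \rho) := \big( \la .|. \ra_1,\, \rho^{(2)} \big) \:. \]
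It converges to~$\h$. Unless stated otherwise, $u_y$, $F$, $\Psi^*$ and~$\Pi$ now refer to~$\hat H$. Both measures~$\rho^{(m)}$ equal~$(1+O(1/k))\, d\mu\, dv/V$. By~\eqref{uy} and integration over the fibers,
\beq \label{defect}
\int F\, d\rho^{(1)} = \frac{1}{f} + \negl \:, \qquad
\frac{1}{f} - \int F\, d\hat\rho = \frac{1}{r} \int_X \Psi^* \Delta\, \Psi\, dv + \negl \:,
\eeq
where~$\Delta := a_1/Z_1 - Ta_2/Z_2$. From~\eqref{algebra} and~\eqref{aformal} we obtain
\beq \label{Edef}
a_1(\varepsilon;\h) - T a_2(\varepsilon;\h) = \varepsilon\, \E + O(\varepsilon^2) \:, \qquad \E := \frac{R}{16\pi} + \frac{r}{2(r+1)}\, K^\circ \:.
\eeq
Since~$rZ_1 = \int \tr a_1\, dv$ and~$rZ_2 = \int \tr (Ta_2)\, dv$, it follows that
\beq \label{Delta}
\Delta = \frac{\E_0}{kV} + O(k^{-2}) \qquad \text{with} \qquad \E_0 := \E - \frac{\bar R}{16 \pi} \:.
\eeq
The field equations~\eqref{field} state precisely that~$\E_0=0$.

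\subsection{The Range of the Lagrangian}
Around any point of~$X$ we can choose holomorphic coordinates and frames, with uniform bounds on all derivatives, in which
\beq \label{frames}
h_L = e^{-\varphi}\:, \qquad \varphi(z) = \pi |z|^2 + O(|z|^3) \:, \qquad h_E = 1 + O(|z|^2) \:.
\eeq
The K\"ahler metric is then Euclidean at the origin. A {\em normalized kernel} of degree~$m$ is a finite sum~$\sum_i |s_i(z) \ra\la s_i(w)|$ with~$s_i \in H^0(X, S^mE \otimes L^{mk})$ whose diagonal is~$1+\negl$. For a constant~$D>0$ we set~$\delta = D \sqrt{\log k/k}$. The next lemma is proved in Appendix~\ref{appkernel}.

\begin{Lemma} \label{lemmakernel} The following statements hold uniformly on~$X$.
\begin{itemize}
\item[\rm(a)] For every~$D$, two normalized kernels of the same degree differ negligibly on the set~$\dist(z,w) \leq \delta$.
\item[\rm(b)] For every~$D$, after orthonormalizing the frames~\eqref{frames},
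\[ P_1(0,w) = e^{-\pi k |w|^2/2}\, \big( 1 + o(1) \big) \qquad \text{for~$|w| \leq \delta$}\:. \]
\item[\rm(c)] For every~$N$ there is~$D$ such that~$|P_1(z,w)| \leq k^{-N}$ for~$\dist(z,w) \geq \delta$ and large~$k$.
\end{itemize}
\end{Lemma}

In particular, the Lagrangian is approximately a Gaussian of width~$k^{-1/2}$ in the geodesic distance. Let~$B$ be a uniformly convergent sequence of continuous Hermitian endomorphisms of~$S^mE$. Using (b), (c) and~$\int (mk)^d e^{-\pi mk|w|^2} dw = 1$, we obtain, uniformly in~$y$,
\beq \label{concentrate}
f_m \int_Y p_m[B](y')\, |\la u_y | u_{y'} \ra|^{2m}\, d\rho^{(m)}(y') = \la e^m, B(z)\, e^m \ra + o(1) \:.
\eeq

\begin{Thm} \label{thmfree}
The reference systems are almost minimizing. In particular, every field configuration is the limit of an almost minimizing sequence whose measures have smooth positive densities.
\end{Thm}
\begin{proof}
The restriction of~$P_1 \otimes P_1$ to symmetric tensors is a normalized kernel of degree two. By Lemma~\ref{lemmakernel}~(a), it agrees with~$P_2$ up to a negligible error for~$\dist(z,w) \leq \delta$. Using part~(c) for the remaining pairs, we get for every~$N$
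\[ \int |\la u_y | u_{y'} \ra|^4\, d\hat\rho(y') \leq \int |\la e^2, P_2(z,z')\, e'^2 \ra|^2\, d\rho^{(2)}(y') + O(k^{-N}) \:. \]
By the reproducing property, the last integral equals~$\la e^2, P_2(z,z) e^2 \ra/f_2 = 1/f_2 + \negl$. Now integrate over~$y$.
\end{proof}

Comparing with~\eqref{bound}, we see that~$\dim W = f_2$ for large~$k$. Therefore {\em every} system, with its own projector~$\Pi$, satisfies the identity
\beq \label{square}
\Sact - \Sact_* = c\, \big\| \Phi - \Pi/f_2 \big\|_2^2 \:.
\eeq

\subsection{The Weak Euler-Lagrange Equations}
As in~\cite{jet}, consider for a system the function
\[ \ell(x) = \int_Y \L \big(x, F(y) \big)\, d\rho(y) - \Sact_* = c \tr \big( \Phi\; x \otimes x \big) - \Sact_* \qquad \text{on~$\F$}\:. \]
The weak EL equations require that~$\ell$ and its derivative vanish on space-time. We test with arbitrary {\em variations of the wave functions}, that is, with curves~$x_\tau = B_\tau x B_\tau^*$ in~$\F$, where~$B_\tau$ is a smooth family of operators with~$B_0=1$. At points of rank~$2n$ these give all tangent directions.

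\begin{Prp} \label{prpEL}
For an almost minimizing sequence, all~$y \in Y$ and all such variations of~$x=F(y)$,
\[ \ell(x) = \negl \qquad \text{and} \qquad \frac{d}{d\tau} \ell(x_\tau) \Big|_{\tau=0} = \negl\, \|\dot x_0\|_2 \:. \]
\end{Prp}
\begin{proof}
By~\eqref{square} we may replace~$\Phi$ by~$\Pi/f_2$. As~$\Pi$ fixes~$u \otimes u$, where~$u=u_y$, the first claim follows. Since the trace is preserved, $\dot x_0 = |t \ra\la u| + |u \ra\la t|$ with~$t \perp u$. Hence
\[ \tr(\Pi\; x \otimes \dot x_0) = 2 \re \la u \otimes u \,|\, u \otimes t \ra = 0 \:. \qedhere \]
\end{proof}

\section{The Continuum Limit of the Causal Action} \label{secgamma}
We now impose the identity constraint. We first show that a negligible violation of it can be repaired, and then compute the cost of satisfying it.

\subsection{Arranging the Identity Constraint}
Up to an irrelevant constant factor, every scalar product has the form~$H_A = \hat H(.\,, e^{-A} .)$ with~$A$ Hermitian and trace-free. Under the isometry~$e^{-A/2} : (\H,H_A) \to (\H, \hat H)$, the objects belonging to~$H_A$ become
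\beq \label{orbit}
\frac{e^{A/2} u_y}{\|e^{A/2} u_y\|} \qquad \text{and} \qquad e^{A^{(2)}/2}\, W \:.
\eeq
The kernel of~$H_A$ is~$\Psi(z) e^A \Psi(w)^*$. If~$A$ is negligible, Cauchy estimates on balls of radius~$k^{-1/2}$ show that its diagonal is~$1+\negl$ in~$C^\infty$. In this case, replacing~$\hat H$ by~$H_A$ changes the action negligibly and does not affect the convergence to~$\h$.

We need a quantitative form of the convexity of Kempf and Ness~\cite{kn}.

\begin{Lemma} \label{lemmaconvex}
Let~$B$ be Hermitian, let~$U$ be a subspace, and let~$\Pi_t$ be the projector onto~$e^{tB/2} U$. Then for~$t \geq 0$,
\[ \frac{d}{dt} \tr (\Pi_t B) \geq e^{-2 \|B\| t}\, \big\| (1-\Pi_0) B\, \Pi_0 \big\|_2^2 \:. \]
\end{Lemma}
\begin{proof}
With~$J = (1-\Pi_t) B \Pi_t$ we have~$\dot \Pi_t = (J+J^*)/2$. Thus the derivative in question is~$\|J\|_2^2$. Differentiating again gives~$\tr(J^* B J) - \tr(J B J^*)$, which is at least~$-2\|B\| \|J\|_2^2$.
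\end{proof}

Next we describe the map~$y \mapsto u_y$ locally. Choose the frames~\eqref{frames} such that a given point of~$Y$ is the origin of the coordinates~$(z,\zeta)$, where~$\xi=(1,\zeta)$. Define the multiple~$\tilde u$ of~$u_y$ by
\beq \label{lift}
\la \tilde u | s \ra = s_1(z) + \sum_{j=2}^r \zeta_j\, s_j(z) \:.
\eeq
It is holomorphic on the conjugate manifold~$\overline Y$, and~$\partial_a$ will denote the holomorphic coordinate derivatives there. By Lemma~\ref{lemmaweights},
\[ \|\tilde u\|^2 = e^{k \varphi}\; \xi\, h_E^{-1} \xi^\dagger\; \big(1+\negl \big) \qquad \text{in~$C^\infty$}\:. \]
Scalar products of derivatives of~$\tilde u$ are derivatives of this function. At the origin, up to negligible terms, the Gram matrix of~$(\tilde u, \partial_a \tilde u)$ is therefore block diagonal with blocks~$1$, $\pi k + O(1)$ and~$1$. Hence, at the origin,
\beq \label{gram}
\text{the Gram matrix has a bounded inverse}, \qquad \|\partial_a \tilde u\| \leq C \sqrt{k}\:, \qquad \|\partial_a \partial_b \tilde u\| \leq Ck \:.
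\eeq

\begin{Lemma} \label{lemmavar}
Let~$A$ be Hermitian and trace-free, and set~$\Var_y(A) = \|A u_y\|^2 - \la u_y | A u_y \ra^2$. Then
\[ \int_Y \Var_y(A)\, d\hat\rho \geq k^{-C}\, \|A\|_2^2 \:. \]
\end{Lemma}
\begin{proof}
Let~$\beta(y) = \la u_y | A u_y \ra$, with average~$\bar\beta$. By~\eqref{gram}, $|d\beta|^2 \leq Ck \Var(A)$ in a fixed metric on~$Y$. The Poincar\'e inequality gives
\[ \int \|(A - \bar\beta) u_y\|^2\, d\hat\rho = \int \big( \Var(A) + (\beta-\bar\beta)^2 \big)\, d\hat\rho \leq Ck \int \Var(A)\, d\hat\rho \:. \]
Comparing~$\hat\rho$ with~$\rho^{(1)}$ and using~\eqref{defect}, the left side is at least~$\|A-\bar\beta\|_2^2/(2f) \geq \|A\|_2^2/(2f)$.
\end{proof}

The following lemma is a perturbative version of the balancing argument in~\cite{bly}.

\begin{Lemma} \label{lemmarepair}
Assume that~$\rho \geq \hat\rho/2$ and that~$(\hat H, \rho)$ satisfies~\eqref{IC} up to a negligible error. Then~$(H_A,\rho)$ satisfies~\eqref{IC} exactly for some negligible~$A$.
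\end{Lemma}
\begin{proof}
Consider~$\mathcal{N}(A) = \int \log \la u_y | e^A u_y \ra\, d\rho$ on the trace-free Hermitian operators. Let~$\|A_0\|_2=1$. We apply Lemma~\ref{lemmaconvex} to the lines~$\C u_y$, and then Lemma~\ref{lemmavar}, to obtain
\[ \frac{d}{dt}\, \mathcal{N}(tA_0) \geq -\eta + k^{-C} t \qquad \text{for~$0 \leq t \leq 1$}\:, \]
where~$\eta>0$ is negligible and independent of~$A_0$. Hence~$\mathcal{N}>0=\mathcal{N}(0)$ on the sphere of radius~$4k^C\eta$, and~$\mathcal{N}$ has a local minimum~$A$ inside. By scale invariance, $g=e^A$ is a critical point of~$\int \log \la u_y | g u_y \ra\, d\rho - f^{-1} \log \det g$ on the positive operators. By~\eqref{orbit}, this is the identity constraint.
\end{proof}

\subsection{The Effective Action}
For a field configuration we define
\[ \A(\h) = \frac{1}{V} \int_X \bigg( \frac{(R-\bar R)^2}{256\, \pi^2} + \frac{r}{2(r+1)(r+2)}\, \tr \big( (K^\circ)^2 \big) \bigg)\, dv \:. \]
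Up to topological constants, the two summands are multiples of the Calabi functional and of the Yang-Mills functional of the gauge field.

\begin{Thm} \label{thmgamma}
If a sequence of systems converges to~$\h$ and satisfies the identity constraint up to a negligible error, then
\[ \liminf_{k \to \infty}\; k^2 \Big( \frac{\Sact}{\Sact_*} - 1 \Big) \geq \A(\h) \:. \]
Every~$\h$ is the limit of a sequence which satisfies the identity constraint exactly and for which~$k^2(\Sact/\Sact_*-1) \to \A(\h)$.
\end{Thm}
\begin{proof}
We introduce the endomorphisms
\[ B = \frac{R-\bar R}{16\pi} + \frac{r}{r+2}\, K^\circ \qquad \text{and} \qquad q = \frac{1}{2}\, B^{(2)} \:. \]
From~\eqref{algebra} and~$r_2=r(r+1)/2$ one computes
\beq \label{Aid}
Tq = \E_0 \qquad \text{and} \qquad \frac{1}{rV} \int \tr (\E_0 B)\, dv = \frac{1}{r_2 V} \int \tr q^2\, dv = \A \:.
\eeq
Let~$\hat\Phi = \Pi/f_2 + \negl$ be the two-particle operator of the reference system.

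We begin with the lower bound. Let~$(H,\rho)$ be the given sequence, and~$\h_k$ the fields in the definition of convergence. After rescaling~$H$, its kernel is normalized. Lemma~\ref{lemmakernel}~(a) and~(c) show that its vectors~$u^H_y$ satisfy
\beq \label{dominate}
|\la u_y | u_{y'} \ra| \leq |H(u^H_y, u^H_{y'})| + \negl \qquad \text{for all~$y,y' \in Y$}\:.
\eeq
Let~$\Phi$ be the two-particle operator of~$(\hat H,\rho)$. Taking the fourth power of~\eqref{dominate} and using~\eqref{square},
\beq \label{low1}
\frac{\Sact(H,\rho)}{\Sact_*} - 1 \geq f_2\, \|\Phi - \hat\Phi\|_2^2 - \negl \:.
\eeq
Now consider the trace-free operator~$G = 1 - f \int F d\rho$. The square of~\eqref{dominate} and the constraint for~$(H,\rho)$ give~$\la u_y | G u_y \ra \geq -\negl$. By~\eqref{defect}, the $\rho^{(1)}$-integral of this function is negligible. Therefore the function is negligible in~$L^1$. For the operator
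\beq \label{toeplitz}
\T_B := f \int_Y p_1[B]\, F\, d\rho^{(1)}
\eeq
we conclude that~$\tr(G \T_B) = \negl$. Moreover, $\Psi \T_B \Psi^* = B + o(1)$ by~\eqref{concentrate}. Using~\eqref{defect}, \eqref{Delta} and~\eqref{Aid}, we find
\beq \label{low2}
\frac{1}{2} \tr \big( (\Phi - \hat\Phi)\, \T_B^{(2)} \big) = \tr \bigg( \T_B \Big( \frac{1}{f} - \int F\, d\hat\rho \Big) \bigg) + \negl = \frac{\A + o(1)}{k} \:.
\eeq
Again by~\eqref{concentrate},
\[ \int \|\T_B u_y\|^2\, d\rho^{(1)} = \frac{\tr \T_B^2}{f} + o(1) = \frac{1}{rV} \int \tr B^2\, dv + o(1) \:. \]
Replacing~$\Pi/f_2$ by~$\hat\Phi$, it follows that
\begin{align*}
\frac{1}{4 f_2}\, \big\| \T_B^{(2)} \Pi \big\|_2^2 &= \frac{1}{2} \int \big( \|\T_B u_y\|^2 + \la u_y | \T_B u_y \ra^2 \big)\, d\hat\rho + o(1) \\
&= \frac{1}{2V} \iint \big( |Be|^2 + \la e, Be \ra^2 \big)\, d\mu\, dv + o(1) \\
&= \frac{1}{V} \iint |q\, e^2|^2\, d\mu\, dv + o(1) = \A + o(1) \:.
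\end{align*}
Since~$\Phi-\hat\Phi$ acts on~$W$, the Cauchy-Schwarz inequality bounds the left side of~\eqref{low2} by~$\|\Phi-\hat\Phi\|_2\, (f_2 (\A+o(1)))^{1/2}$. Together with~\eqref{low1}, this proves the lower bound (which is trivial if~$\A=0$).

For the upper bound we take~$\h_k=\h$. Define a right inverse~$\sigma$ of~$T$ by~$\sigma 1=1$ and~$\sigma B' = \frac{r+1}{r+2}\, B'^{(2)}$ for trace-free~$B'$. Then~$\sigma \E_0 = q$. The measure
\[ d\rho = d\hat\rho + p_2[\sigma \Delta]\, d\mu\, dv \]
gives the same fiber integrals of~$|e\ra\la e|$ as~$\rho^{(1)}$. Thus it is a probability measure for large~$k$, and~$(\hat H,\rho)$ satisfies~\eqref{IC} up to a negligible error. By~\eqref{Delta}, the density of~$k(\rho - \hat\rho)$ with respect to~$\hat\rho$ tends uniformly to~$p_2[q]$. Formula~\eqref{concentrate} with~$m=2$ yields
\[ k^2 f_2\, \|\Phi - \hat\Phi\|_2^2 \;\longrightarrow\; \frac{1}{V} \iint p_2[q]\, \la e^2, q\, e^2 \ra\, d\mu\, dv = \A(\h) \:. \]
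It remains to apply~\eqref{square} and Lemma~\ref{lemmarepair}.
\end{proof}

\section{Existence and Convergence of Minimizers} \label{secmain}
Theorem~\ref{thmgamma} concerns sequences which are known to converge. We now prove the convergence of minimizers, without any a priori bound on their geometry. Throughout this section we make the following assumptions:
\begin{itemize}
\item[(i)] The field configuration~$\h$ solves~\eqref{field}.
\item[(ii)] Every holomorphic vector field on~$X$ vanishes.
\item[(iii)] The bundle~$E$ is simple, i.e.\ its holomorphic endomorphisms are the scalars.
\end{itemize}

\begin{Thm} \label{thmmain}
Under the assumptions~{\rm(i)--(iii)}, the following statements hold.
\begin{itemize}
\item[\rm(a)] For large~$k$, the causal action attains its minimum on the set of systems which satisfy the identity constraint. The minimum is~$\Sact_* + \negl$, and it is attained by a measure supported on at most~$f_2^2$ points.
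\item[\rm(b)] Every almost minimizing sequence which satisfies the identity constraint up to a negligible error converges to~$\h$. The projections of its measures to~$X$ converge weakly to~$dv/V$.
\end{itemize}
In particular, {\rm(b)} and Proposition~\ref{prpEL} apply to every sequence of minimizers.
\end{Thm}

\subsection{Solving the Constraint to All Orders}
\begin{Lemma} \label{lemmaformal}
There is a sequence~$\h_k \to \h$ whose reference systems satisfy~\eqref{IC} up to a negligible error.
\end{Lemma}
\begin{proof}
Consider the configurations~$(h_L e^{-\phi}, h_E\, e^\eta)$ with~$\phi$ real and~$\eta$ Hermitian and trace-free. Conjugation by~$e^{\eta/2}$ identifies the Hermitian endomorphisms for the new metric with those for~$h_E$. We look for formal power series~$\phi$, $\eta$ and~$\gamma$ in~$\varepsilon$, the last with real constant coefficients, which solve
\beq \label{formal}
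\frac{1}{\varepsilon}\, \big( a_1 - T a_2 \big) - \gamma\, a_1 = 0 \:.
\eeq
By~\eqref{Edef}, the equation at order zero is~$\E=\gamma$. It is solved by~$\phi=\eta=0$ and~$\gamma=\bar R/(16\pi)$. At each higher order, the new coefficients enter through the linearization of~$\E-\gamma$. It therefore suffices to show that this linearization is surjective on smooth sections.

Its scalar part does not involve~$\eta$. At a metric of constant scalar curvature, the derivative of~$R$ with respect to~$\phi$ is a non-zero multiple of the Lichnerowicz operator. This operator is elliptic and self-adjoint, and its kernel consists of the functions with holomorphic gradient (see~\cite[Chapter~4]{gabor}). By~(ii) these are constant. Hence~$\phi$ and~$\gamma$ can be chosen to give any scalar part. Since~$K^\circ=0$, the derivative of~$K^\circ$ with respect to~$\eta$ is a non-zero multiple of~$\nabla^*\nabla \eta$. Parallel endomorphisms are holomorphic, so by~(iii) this operator is invertible on trace-free sections. This proves surjectivity.

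Let~$\h_k$ be an asymptotic sum of the formal solution at~$\varepsilon=1/k$. By~\eqref{formal}, $Ta_2$ is a constant multiple of~$a_1$ up to a negligible error. Integrating the trace shows that~$\Delta$ is negligible, and~\eqref{defect} gives the claim.
\end{proof}

\subsection{A Spectral Estimate}
The first half of the next proof follows the method of~\cite{donaldson, ps}. The second half transfers the estimate to the two-particle space.

\begin{Lemma} \label{lemmagap}
For all trace-free Hermitian operators~$A$,
\[ \big\| (1-\Pi)\, A^{(2)}\, \Pi \big\|_2^2 \geq k^{-C}\, \|A\|_2^2 \:. \]
\end{Lemma}
\begin{proof}
With~$\tilde u$ as in~\eqref{lift}, we decompose
\beq \label{decomp}
A \tilde u = \alpha\, \tilde u + \sum_a v^a\, \partial_a \tilde u + \tilde \nu \:, \qquad \tilde\nu \perp \tilde u,\, \partial_a \tilde u \:,
\eeq
and set~$\nu = \tilde\nu/\|\tilde u\|$. The smooth vector field~$v = \sum v^a \partial_a$ on~$\overline Y$ and the function~$\|\nu\|$ are independent of the local choices. Applying~$\dbar_b$ to~\eqref{decomp} gives
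\[ (\dbar_b \alpha)\, \tilde u + \sum_a (\dbar_b v^a)\, \partial_a \tilde u = -\dbar_b \tilde\nu \:. \]
Pair this equation with~$w \in \{\tilde u, \partial_a \tilde u\}$, and use that~$\la w | \dbar_b \tilde\nu \ra = -\la \partial_b w | \tilde\nu \ra$. By~\eqref{gram} we obtain~$|\dbar v| \leq Ck \|\nu\|$.

The manifold~$Y$ has no non-zero holomorphic vector fields. Indeed, such a field descends to~$X$ and is vertical by~(ii). It is then induced by a trace-free holomorphic endomorphism of~$E$, which vanishes by~(iii). Hence the elliptic estimate on the fixed manifold~$\overline Y$ gives~$\|v\|_{L^2} \leq C \|\dbar v\|_{L^2}$. Since~$\Var(A) \leq Ck |v|^2 + \|\nu\|^2$, Lemma~\ref{lemmavar} yields
\beq \label{normal}
\int_Y \|\nu\|^2\, d\hat\rho \geq k^{-C}\, \|A\|_2^2 \:.
\eeq

We next claim that every unit vector~$t$ orthogonal to~$\tilde u$ and all~$\partial_a \tilde u$ satisfies, uniformly,
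\beq \label{quarter}
\la t \otimes u \,|\, \Pi\; t \otimes u \ra \leq \frac{1}{4} + o(1) \:.
\eeq
Write the section~$t$ in the frames~\eqref{frames} as~$(t_1,t')$, where~$t'$ has~$r-1$ components. By~\eqref{lift}, the orthogonality means that~$t_1$ vanishes to second order and~$t'$ to first order at the origin. Up to a negligible error, the left side of~\eqref{quarter} is~$f_2 \int |\la u | u_{y'} \ra|^2\, |\la t | u_{y'} \ra|^2\, d\hat\rho(y')$. We insert Lemma~\ref{lemmakernel}~(b), (c) and the fiber integral
\[ r_2 \int |e'_1|^2\, |\la e', t \ra|^2\, d\mu(e') = |t_1|^2 + \frac{1}{2}\, |t'|^2 \:. \]
For sufficiently large~$D$ this gives
\begin{align*}
\la t \otimes u \,|\, \Pi\; t \otimes u \ra &= (2k)^d \int_{|w| \leq \delta} \Big( |t_1|^2 + \frac{1}{2}\, |t'|^2 \Big)\, e^{-2\pi k |w|^2}\, dw + o(1) \:, \\
1 + o(1) &\geq k^d \int_{|w| \leq \delta} \big( |t_1|^2 + |t'|^2 \big)\, e^{-\pi k |w|^2}\, dw \:,
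\end{align*}
where the second line follows from~$\|t\|=1$. Homogeneous polynomials of different degrees are orthogonal for both weights. In degree~$j$, the ratio of the two squared norms is
\[ \theta_j = 2^d\, \frac{\int_{|w| \leq \delta} |w|^{2j}\, e^{-2\pi k|w|^2}\, dw}{\int_{|w| \leq \delta} |w|^{2j}\, e^{-\pi k|w|^2}\, dw} \:. \]
By Chebyshev's integral inequality, $\theta_j$ decreases in~$j$. For fixed~$j$ it tends to~$2^{-j}$. The left side of~\eqref{quarter} is thus at most~$\max(\theta_2, \theta_1/2) + o(1)$, proving the claim.

The vectors~$\tilde u \otimes \tilde u$ and their derivatives lie in~$W$. Therefore, by~\eqref{quarter},
\[ \big\| (1-\Pi) A^{(2)} (u \otimes u) \big\|^2 = \big\| (1-\Pi) (\nu \otimes u + u \otimes \nu) \big\|^2 = 2 \|\nu\|^2 - 4\, \|\Pi (\nu \otimes u)\|^2 \geq \frac{1}{2}\, \|\nu\|^2 \:. \]
Since~$\hat\Phi \leq \Pi$, the $\hat\rho$-integral of the left side is at most~$\| (1-\Pi) A^{(2)} \Pi \|_2^2$. Now apply~\eqref{normal}.
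\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}
We use the reference systems of Lemma~\ref{lemmaformal}. Let~$(H_A,\rho)$ be a sequence as in~(b), and write~$A=\tau A_0$ with~$\tau \geq 0$ and~$\|A_0\|_2=1$. Let~$\Pi_t$ be the projector onto~$\exp(t A_0^{(2)}/2)\, W$. Both the reference system and~$(H_A,\rho)$ are almost minimizing and almost satisfy the constraint. By~\eqref{square} and~\eqref{orbit},
\[ \tr_2 \Pi_t = \frac{f_2}{f} + \negl \qquad \text{for~$t=0$ and~$t=\tau$}\:. \]
As~$A_0$ is trace-free, $\tr (\Pi_t A_0^{(2)})$ is negligible at both endpoints. On the other hand, Lemmas~\ref{lemmaconvex} and~\ref{lemmagap} give
\beq \label{rigid}
\tr \big( \Pi_\tau A_0^{(2)} \big) - \tr \big( \Pi_0 A_0^{(2)} \big) \geq k^{-C}\; \frac{1-e^{-4\tau}}{4} \:.
\eeq
Hence~$A$ is negligible, and the sequence converges to~$\h$. For a continuous real function~$\chi$ on~$X$, we use the operator~\eqref{toeplitz} with~$B=\chi$. By~\eqref{concentrate} and the constraint,
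\[ \int \chi\, d\rho = \int \la u_y | \T_\chi u_y \ra\, d\rho + o(1) = \frac{\tr \T_\chi}{f} + o(1) = \frac{1}{V} \int_X \chi\, dv + o(1) \:. \]
This proves~(b).

By Theorem~\ref{thmfree} and Lemmas~\ref{lemmaformal} and~\ref{lemmarepair}, there is a system which satisfies~\eqref{IC} exactly and has action~$\Sact_*+\eta$ with~$\eta$ negligible. For all systems which satisfy~\eqref{IC} and have at most this action, the left side of~\eqref{rigid} is bounded by one and the same negligible quantity. Thus they all have~$\|A\|_2 \leq 1$ for large~$k$. The probability measures on~$Y$ are weakly compact, and the action and the constraint are continuous in~$(A,\rho)$. Therefore the minimum is attained. Finally, the action and the constraint depend on~$\rho$ only through~$\Phi$, which lies in an affine space of real dimension~$f_2^2-1$. By Carath\'eodory's theorem, the same~$\Phi$ is obtained from a measure with at most~$f_2^2$ atoms. \qed

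\section{Lorentzian Space-Times and Surface Layer Integrals} \label{seclorentz}
Let~$\rho_0$ be the measure of any causal fermion system of spin dimension~$n$ with local trace one, on a possibly infinite-dimensional Hilbert space~$\H_0$. Its space-time is~$M_0 = \supp \rho_0$. Given a system~$(H,\rho)$, to which~$F$, $u_y$ and~$\Phi$ refer in this section, we let~$\tilde\rho$ be the push-forward of~$\rho_0 \times \rho$ under
\[ (x_0,y) \mapsto x_0 \otimes F(y) \:. \]
This is a causal fermion system of spin dimension~$n$ on~$\H_0 \otimes \H$. If~$r=1$ and~$\rho_0$ describes Dirac solutions on a Lorentzian manifold, then~$\tilde\rho$ describes the Dirac solutions on its product with~$X$ which are obtained by multiplying with zero modes.

For a unit vector~$u \in \H$, let~$\iota_u \psi = \psi \otimes u$. The operators~$x\, (x_0' \otimes |u\ra\la u|)$ and~$(\iota_u^* x \iota_u)\, x_0'$ have the same non-zero eigenvalues. Hence
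\beq \label{compress}
\L \big(x, x_0' \otimes |u \ra\la u| \big) = \L \big( \iota_u^* x \iota_u, x_0' \big) \:.
\eeq
On the product space-time the Lagrangian thus equals~$\L(x_0,x_0')\, |\la u_y | u_{y'} \ra|^4$. Spacelike separation in~$M_0$ is preserved. Moreover, the action factorizes, so that minimizing it over~$(H,\rho)$ (per unit volume of~$M_0$, if the volume is infinite) is the problem studied above.

\begin{Prp}
Assume that~$\rho_0$ satisfies the EL equations: there is~$s_0>0$ with~$\int \L(x,x_0')\, d\rho_0(x_0') \geq s_0$ for all~$x \in \F(\H_0)$, with equality on~$M_0$. For an almost minimizing sequence, set~$\tilde\ell(x) = \int \L(x,x')\, d\tilde\rho(x') - s_0/f_2$. Then for every variation of the wave functions at a point~$x=x_0 \otimes F(y)$ with~$x_0 \in M_0$,
\[ \tilde\ell(x) = \negl \qquad \text{and} \qquad \liminf_{\tau \searrow 0} \frac{\tilde\ell(x_\tau) - \tilde\ell(x)}{\tau} \geq -\negl\, \big\| \partial_\tau x_\tau|_{\tau=0} \big\|_1 \:, \]
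where~$\|.\|_1$ is the trace norm.
\end{Prp}
\begin{proof}
Let~$\hat x$ denote the partial trace over~$\H_0$. For~$x \in \F(\H_0 \otimes \H)$, the operator~$\iota_u^* x \iota_u$ has at most~$n$ positive and~$n$ negative eigenvalues, and its trace is~$\la u | \hat x u \ra$. Since~$\L$ is homogeneous of degree two, the EL equations and~\eqref{compress} give
\[ \int \L(x,x')\, d\tilde\rho(x') \geq s_0 \tr \big( \Phi\; \hat x \otimes \hat x \big) \:, \]
with equality at the points~$x_0 \otimes F(y)$. At such a point, the derivative of~$\hat x_\tau$ has the form~$|t\ra\la u_y| + |u_y\ra\la t|$ with~$t \perp u_y$. The claim follows from Proposition~\ref{prpEL}.
\end{proof}

These are the weak EL equations in the one-sided form of~\cite[Section~4.1]{jet}, to all orders.

We finally turn to the surface layer integral associated with unitary transformations. For a unit vector~$\psi$, let~$U_\tau = \exp(i\tau |\psi\ra\la\psi|)$. For a subset~$\Omega$ of a space-time~$M$ with measure~$\rho$, set
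\[ \gamma_\Omega(\psi) = \int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(x')\; \frac{d}{d\tau} \Big( \L(U_\tau x U_\tau^*, x') - \L(x, U_\tau x' U_\tau^*) \Big) \Big|_{\tau=0} \:. \]
This is the conserved current integral of~\cite{noether}, and it defines the commutator inner product of~\cite{dirac}. It is said to {\em represent the scalar product} on a subspace if it takes the same non-zero value on all unit vectors of this subspace (cf.~\cite[Definition~3.9]{dirac}; we disregard the overall sign).

Fix~$\Omega_0 \subset M_0$ and a unit vector~$\psi_0 \in \H_0$, with projector~$\pi_0$. We assume that for~$x_0,x_0' \in M_0$ the function
\[ \C \ni \lambda \mapsto \L \big( (1+\lambda \pi_0)\, x_0\, (1+\lambda \pi_0)^*, x_0' \big) \]
is differentiable at zero, with derivative~$\re (\lambda\, Q(x_0,x_0'))$. We also assume that~$Q$ is integrable over~$\Omega_0 \times (M_0 \setminus \Omega_0)$ and that~$\gamma_{\Omega_0}(\psi_0) \neq 0$.

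\begin{Thm} \label{thmosi}
For every system and every unit vector~$s \in \H$,
\beq \label{osi}
\gamma_{\Omega_0 \times Y}(\psi_0 \otimes s) = \gamma_{\Omega_0}(\psi_0)\; \big\la s \,\big|\, \tr_2 (\Phi^2)\, s \big\ra \:.
\eeq
For an almost minimizing sequence, this surface layer integral represents the scalar product on~$\psi_0 \otimes \H$ up to a negligible error if and only if the identity constraint holds up to a negligible error. In this case, every limit of the sequence solves the field equations~\eqref{field}. Under the assumptions~{\rm(i)--(iii)}, the sequence then converges to~$\h$.
\end{Thm}
\begin{proof}
Write~$u=u_y$, $u'=u_{y'}$ and~$\pi_s = |s\ra\la s|$. For~$\psi=\psi_0 \otimes s$,
\[ \iota_{u'}^* U_\tau \iota_u = \la u' | u \ra + (e^{i\tau}-1)\, \la u' | \pi_s u \ra\, \pi_0 \:. \]
By~\eqref{compress} and homogeneity, the derivative of~$\L(U_\tau x U_\tau^*,x')$ at~$x=x_0 \otimes F(y)$ and~$x'=x_0' \otimes F(y')$ is
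\[ \re \Big( i\, Q(x_0,x_0')\; |\la u' | u \ra|^2\, \la u | u' \ra \la u' | \pi_s u \ra \Big) \:. \]
This also holds if~$\la u'|u\ra=0$, since the Lagrangian is then~$O(\tau^4)$. By unitary invariance, the second term in~$\gamma_\Omega$ gives the same contribution. The factor involving~$u$ and~$u'$ integrates over~$Y \times Y$ to the real number~$\tr (\Phi\, (\pi_s \otimes 1)\, \Phi)$. This proves~\eqref{osi}.

For an almost minimizing sequence, \eqref{square} gives~$\Phi^2 = \Phi/f_2 + \negl$. Hence~$f_2 \tr_2 (\Phi^2) = \int F d\rho + \negl$. Since~$\int F d\rho$ has trace one, the equivalence follows. The last two statements follow from Theorems~\ref{thmgamma} and~\ref{thmmain}.
\end{proof}

\section{Examples: Einstein Metrics and Instantons} \label{secex}
A K\"ahler-Einstein metric in~$c_1(L)$ exists, and assumption~(ii) holds, in each of the following cases:
\begin{itemize}
\item $c_1(X)=0$, the first Betti number vanishes, and~$L$ is any ample bundle~\cite{yau}. The metric is Ricci-flat.
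\item The canonical bundle is a positive power of~$L$~\cite{aubin, yau}. The cosmological constant is negative.
\item $X$ is a smooth cubic surface with its anticanonical bundle~\cite{tian}. The cosmological constant is positive.
\end{itemize}
If~$E$ is slope-stable with respect to~$L$, it is simple and carries a metric with~$K^\circ=0$~\cite{uy}. Theorem~\ref{thmmain} therefore applies to every stable bundle on these manifolds, including the trivial line bundle.

For~$d=2$, the limiting gauge field is anti-self-dual. It solves the Yang-Mills equations, and its energy-momentum tensor vanishes. Thus the minimizers converge to a solution of the coupled Euclidean Einstein-Yang-Mills equations in dimension four.

As a concrete case, let~$X \subset \C P^3$ be a smooth quartic surface, $L$ the hyperplane bundle and~$E$ the trivial line bundle. The wave functions are the homogeneous polynomials of degree~$k$ restricted to~$X$. The number of particles is~$f=2k^2+2$, and the minimal action is
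\[ \frac{1-\frac{1}{2n}+\kappa}{8k^2+2} + \negl \:. \]
It is attained by a discrete space-time of at most~$(8k^2+2)^2$ points, and the metrics of all minimizers converge smoothly to the Ricci-flat metric of Yau. Choosing~$E=TX$ instead, the gauge fields converge in addition to the instanton given by its Levi-Civita connection.

\appendix
\section{Proof of the Kernel Estimates} \label{appkernel}
We prove Lemma~\ref{lemmakernel}. Estimates of this kind are well-known for Bergman kernels (see~\cite{dlm}). We give a direct argument, because part~(a) is needed for kernels of which only the diagonal is known.

We first note an extrapolation inequality. Let~$q(z,\eta)$ be holomorphic and bounded by~$M$ for~$|z|,|\eta| < 2\delta$, and assume that~$|q(z,\bar z)| \leq M' \leq M$. Then
\beq \label{twoconst}
|q(0,\bar w)| \leq (M')^\vartheta\, M^{1-\vartheta} \qquad \text{for~$|w| \leq \delta$}\:,
\eeq
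with a universal constant~$\vartheta>0$. To see this, consider the function
\[ \zeta \mapsto q \Big( \frac{1+i\zeta}{2}\, w,\; \frac{1-i\zeta}{2}\, \bar w \Big) \]
on the upper half of the disc~$|\zeta| \leq 2$. It is bounded by~$M'$ on the diameter, and its value at~$\zeta=i$ is~$q(0,\bar w)$. The logarithm of its modulus is subharmonic. This gives~\eqref{twoconst}, with~$\vartheta$ the harmonic measure of the diameter at~$i$.

In the frames~\eqref{frames}, a kernel is represented by the matrix~$q(z,\bar w) = \sum_i s_i(z) s_i(w)^\dagger$, which is holomorphic in~$(z,\bar w)$. A normalized kernel has bounded norm by the Cauchy-Schwarz inequality. For~$|z|<2\delta$ the weight~$e^{k\varphi}$ is bounded by a power of~$k$ which depends only on~$D$, and so~$q$ is polynomially bounded. Applying~\eqref{twoconst} to the difference of two normalized kernels proves~(a).

For~(b), let~$\tilde\varphi(z,\bar z)$ and~$\tilde h(z,\bar z)$ be the Taylor polynomials of order~$N$ of~$\varphi$ and~$h_E^{-1}$. Set~$\tilde q(z,\eta) = e^{k \tilde\varphi(z,\eta)}\, \tilde h(z,\eta)$. For large~$k$, the difference~$q-\tilde q$ is bounded by~$k^{C}$, and on the diagonal by~$k^{C} \delta^{N+1}$, where~$C$ depends on~$D$ but not on~$N$. For large~$N$, \eqref{twoconst} gives~$q(0,\bar w) = \tilde q(0,\bar w) + o(1)$. Since~$k \tilde\varphi(0,\bar w) = O(k\delta^3)$, we get~$q(0,\bar w) = 1+o(1)$. Multiplying by the weight~$e^{-k\varphi(w)/2}$ proves~(b).

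For~(c), we extend~$\la .|. \ra_1$ to all square integrable sections. Its norm is comparable to~$k^{d/2}$ times the $L^2$-norm. Let~$s=P_1(.,0)\,e$ for a unit vector~$e$, so that~$\|s\|=1+\negl$. Choose a cutoff function~$\chi$ with values in~$[0,1]$, equal to one for~$|w| \leq \delta/4$ and zero for~$|w| \geq \delta/2$, with~$|d\chi| \leq C/\delta$. By~(b),
\[ \|\dbar (\chi s)\| \leq k^{C - \pi D^2/32} \:, \]
where now~$C$ is independent of~$D$. The tensor product of~$E \otimes L^k$ with the anticanonical bundle is Nakano positive, with a lower bound proportional to~$k$. Hence H\"ormander's $L^2$-estimate (see~\cite[Chapter~VIII]{demailly}) provides a smooth section~$v$ with~$\dbar v = \dbar(\chi s)$ and~$\|v\| \leq C \|\dbar(\chi s)\|$. The section~$s' = (1-\chi) s + v$ is holomorphic, and the reproducing property gives~$\la s | s' \ra_1 = \la e, v(0) \ra$. As~$v$ is holomorphic on the ball of radius~$k^{-1/2}$, the mean value inequality yields~$|v(0)| \leq C\|v\|$. Consequently,
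\[ \la s | (1-\chi)\, s \ra_1 \leq C \|v\| \leq k^{C-\pi D^2/32} \:. \]
Applying the mean value inequality to~$s$ on balls of radius~$k^{-1/2}$ gives a pointwise bound of the same form at distance at least~$\delta$ from the origin. Choosing~$D$ large proves~(c). \qed

\end{document}
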